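# One third of the Second Law of Thermodynamics, in finite time and without mixing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gross derived the Second Law for a finite Hamiltonian system by assuming that its dynamics is mixing and letting time go to infinity. Here a quantitative Second Law is proved without either step. For $N$ identical particles with central pair forces in a convex container, one inequality bounds the time-averaged entropy of the $N$-body position distribution from below in terms of the conserved Gibbs entropy. Its constant is optimal. After free expansion from a volume $V_1$ to a volume $V_2$, the position entropy rises by at least $\frac13N\ln(V_2/V_1)$ minus an explicit multiple of $N$. This holds for every $N$, at positive density, on average over any interval of a few crossing times. In a sufficiently dilute gas the rise is extensive for every ratio $V_2/V_1>1$. For repulsive forces the bound also holds for Boltzmann's entropy along single trajectories, with exponentially small failure probability. Lennard-Jones forces and interacting fermions are covered when positions are measured with finite resolution.

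## 1. Introduction

Boltzmann and Gibbs traced the Second Law to the behaviour of volumes in phase space. Part of their argument is a theorem: by Liouville's theorem, a coarse-grained entropy cannot fall below the conserved fine-grained entropy [1,2]. It does not follow that the entropy rises. For that, a dynamical hypothesis is normally added.

Gross [3] formulated this step for finite systems. A gas fills a volume $V_1$ microcanonically and is then released into a larger volume $V_2$. The evolving ensemble is measured by covering it with boxes of side $\delta$. If the dynamics is mixing, and if $t\to\infty$ is taken before $\delta\to0$, the entropy rises from $\ln W(E,N,V_1)$ to $\ln W(E,N,V_2)$. Gross conjectured that the rise would already appear at finite times if the unobserved variables were averaged over explicitly.

Mixing is known for hard balls on a torus [4], though without a time scale uniform in $N$. For smooth forces it can fail: repelling particles in a box have stable islands at arbitrarily high energies [5]. A strict rise on macroscopic time scales has been proved for free particles [6], and in the Boltzmann–Grad limit, where the volume fraction vanishes [7,8]. Quantum free expansion has been treated for free lattice fermions [9]. I know of no earlier proof of an extensive rise on such time scales for an interacting gas at positive density without a dynamical hypothesis.

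This paper gives one. The variables averaged over are the momenta, and the result confirms Gross's conjecture in the sense of time averages. About one third of the thermodynamic entropy of a large expansion turns out to follow from mechanics alone.

The method adapts Serre's compensated integrability [10], in which an optimal-transport potential is used as a test function for the mass-momentum tensor of a gas. Serre also treated repulsive forces [11] and bounded containers [12]. His estimates concern fields on physical space. The new step is to work in the configuration space of all $N$ particles, where repulsive pair forces have a definite sign against *symmetric* convex functions. In that space Liouville's theorem becomes available, and the constants come out uniform in $N$.

## 2. Minimum assumptions and the entropy inequality

Consider $N$ particles of unit mass in $d$ dimensions, and put $D=dN$. The Hamiltonian is

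$$H=\tfrac12|p|^2+U(q),\qquad U=U_0+\sum_{i<j}u(r_{ij}),\qquad r_{ij}=|q_i-q_j|. \tag{1}$$

The constant $U_0$ fixes the zero of energy. The potential $u$ is $C^2$ on $(0,\infty)$ and bounded below. Either $u(r)\to+\infty$ as $r\to0$, or $u(|x|)$ is $C^2$ on $\mathbb R^d$.

The container $\Lambda$ is bounded and convex, with volume $V$ and diameter $L$. It is a polytope or has a $C^2$ boundary, and it reflects specularly. Almost every trajectory exists for all times and has finitely many reflections in each bounded time interval. The flow preserves Lebesgue measure [13].

An *ensemble* is a bounded probability density $f(q,p)$ that is symmetric under permutations of the particles and on whose support $H$ is bounded. Its Gibbs entropy $S=-\int f\ln f$ is conserved. I put $k_B=1$ and, until Section 6, omit the normalization $1/[N!(2\pi\hbar)^D]$.

Positions are observed with a resolution $b\ge0$. Let $x_t=q_t+b\zeta$, where $\zeta$ is an independent standard Gaussian vector in $\mathbb R^D$. Let $n_t$ be the density of $x_t$, and define the *position entropy*

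$$S_b(t)=-\int_{\mathbb R^D} n_t\ln n_t . \tag{2}$$

This entropy retains all correlations between the $N$ positions. The value $b=0$ is allowed if the forces are repulsive, $u'\le0$. Otherwise $b>0$ is required.

The forces enter only through the non-negative virial

$$R=\sum_{i<j}r_{ij}\Big[u'(r_{ij})_-+\frac Lb\,u'(r_{ij})_+\Big], \tag{3}$$

where $s_\pm=\max(\pm s,0)$. The second term is absent for repulsive forces. Angular brackets denote ensemble averages, and a bar denotes the time average over $[0,T]$. Put

$$\Theta=\frac1D\,\overline{\langle |p|^2+R\rangle}+\frac{L\sqrt N}{DT}\Big(\langle|p|^2\rangle_0^{1/2}+\langle|p|^2\rangle_T^{1/2}\Big). \tag{4}$$

For a repulsive gas in equilibrium, $\Theta$ tends to $PV/N$ as $T\to\infty$.

**Theorem 1.** *For every ensemble, every $N$ and every $T>0$,*

$$\boxed{\ \frac1T\int_0^T\exp\Big\{\frac{2S+N\ln V-3S_b(t)}{D}\Big\}\,dt\ \le\ 2\pi e\,\Theta\ } \tag{5}$$

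To interpret this, define the information carried by the positions and the total information, both relative to an ideal gas:

$$I(t)=N\ln V-S_b(t),\qquad J=N\ln V+\tfrac D2\ln(2\pi e\Theta)-S .$$

Liouville's theorem alone gives $\overline I\le J$, which would allow a compressed gas to stay compressed. By Jensen's inequality, (5) gives

$$\overline I\le\tfrac23J. \tag{6}$$

*On time average, at most two thirds of the information in an ensemble can reside in the positions.*

## 3. Why do repulsive forces and convex walls help?

Fix $a>0$. Let $\Phi(t,q)$ be a smooth function on $\mathbb R^{1+D}$ that is jointly convex and symmetric in the particles. Assume that

$$0\le\partial_t\Phi\le a,\qquad \nabla_i\Phi\in\overline\Lambda,\qquad\text{and, if } b>0,\quad \nabla_i^2\Phi\le\frac L{2b}\mathbf 1 . \tag{7}$$

Here $\nabla_i$ acts on $q_i$. Below, $\nabla_q$ is the gradient in all the positions and $\nabla^2$ is the full Hessian in $(t,q)$.

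### 3.1 The forces

Put $c_{ij}=(q_i-q_j)\cdot(\nabla_i\Phi-\nabla_j\Phi)$. Let $q'$ be the configuration with particles $i$ and $j$ exchanged, and let $h=q-q'$. By symmetry, $\nabla_i\Phi(q')=\nabla_j\Phi(q)$ and $\nabla_j\Phi(q')=\nabla_i\Phi(q)$. Therefore

$$2c_{ij}=h\cdot\big[\nabla_q\Phi(q)-\nabla_q\Phi(q')\big]=\int_0^1h\cdot\nabla_q^2\Phi(q'+sh)\,h\,ds .$$

The integrand is non-negative. The vector $h$ has only two non-zero blocks, $h_i$ and $h_j$, each of length $r_{ij}$. Since the Hessian is positive semidefinite, the integrand is at most $2(h_i\cdot\nabla_i^2\Phi\,h_i+h_j\cdot\nabla_j^2\Phi\,h_j)$. Thus

$$c_{ij}\ge0,\qquad\text{and, if } b>0,\quad c_{ij}\le\frac Lb\,r_{ij}^2 .$$

For the force $F=-\nabla_qU$ it follows that

$$F\cdot(\nabla_q\Phi-q)=\sum_{i<j}\frac{-u'(r_{ij})}{r_{ij}}\,(c_{ij}-r_{ij}^2)\ \ge\ -R. \tag{8}$$

### 3.2 The walls

Along a trajectory, put $\xi=(1,p)$ and

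$$G(t)=\partial_t\Phi+p\cdot(\nabla_q\Phi-q).$$

Between reflections, (8) gives

$$\dot G=\xi\cdot\nabla^2\Phi\,\xi-|p|^2+F\cdot(\nabla_q\Phi-q)\ \ge\ \xi\cdot\nabla^2\Phi\,\xi-|p|^2-R .$$

Suppose that particle $i$ hits the wall at a point with outward normal $\nu$. Its incoming momentum has $p_i\cdot\nu>0$, and $G$ jumps by

$$2(p_i\cdot\nu)\;\nu\cdot(q_i-\nabla_i\Phi).$$

This jump is non-negative, because $\nabla_i\Phi$ lies in the convex set $\overline\Lambda$. Moreover $|\nabla_q\Phi-q|\le L\sqrt N$, so

$$G(T)-G(0)\le a+L\sqrt N\,(|p_0|+|p_T|).$$

Integrating in time and averaging over the ensemble gives

$$\int_0^T\big\langle\xi\cdot\nabla^2\Phi(t,q_t)\,\xi\big\rangle\,dt\ \le\ a+DT\Theta . \tag{9}$$

The equations of motion will not be used again, except through the conservation of $S$.

## 4. Deduction of the entropy inequality

### 4.1 Choice of the test function

We may assume that $\Theta$ is finite. Define

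$$\vartheta(t)=\frac1{2\pi e}\exp\Big\{\frac{2S+N\ln V-3S_b(t)}D\Big\},\qquad a=\int_0^T\vartheta\,dt . \tag{10}$$

The claim (5) is that $a\le T\Theta$. The densities $n_t$ and their second moments are uniformly bounded. Hence $S_b(t)$ is bounded and $0<a<\infty$.

I use the following theorem of Brenier [14] and McCann [15]. Let $\rho_0,\rho_1$ be probability densities on a Euclidean space, with finite second moments. Then there is a convex function $\Psi$ whose gradient transports $\rho_0$ to $\rho_1$. Any such function satisfies

$$\rho_1(\nabla\Psi)\,\det\nabla^2\Psi=\rho_0\qquad\rho_0\text{-almost everywhere},$$

where $\nabla^2\Psi$ is the pointwise (Alexandrov) Hessian.

Take $\rho_0(t,x)=\vartheta(t)n_t(x)/a$ on $[0,T]\times\mathbb R^D$. Take $\rho_1$ uniform on the convex set $K=[0,a]\times\overline\Lambda^{\,N}$. With $\Psi^*$ the Legendre transform, replace $\Psi$ by $\sup_{y\in K}[y\cdot(t,x)-\Psi^*(y)]$. The new function is finite everywhere, has all its gradients in $K$, and induces the same transport. Thus

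$$\det\nabla^2\Psi(t,x)\ \ge\ V^N\vartheta(t)\,n_t(x) \tag{11}$$

almost everywhere on $[0,T]\times\mathbb R^D$.

Next, average $\Psi$ over the permutations of the particles. Its gradients remain in $K$. Inequality (11) survives, because $n_t$ is symmetric and $\det^{1/(D+1)}$ is concave on positive semidefinite matrices.

Let $\Psi_\varepsilon$ be a radial mollification of this symmetric $\Psi$, and put

$$\Phi(t,q)=\mathbb E_\zeta\,\Psi_\varepsilon(t,q+b\zeta).$$

This function is smooth, convex and symmetric, and its gradient lies in $K$. To check the last condition in (7), let $b>0$ and let $\omega\in\mathbb R^d$ be a unit vector. The values of $\omega\cdot\nabla_i\Psi_\varepsilon$ lie within $L/2$ of some constant $c$. Gaussian integration by parts gives

$$\omega\cdot\nabla_i^2\Phi\,\omega=\frac1b\,\mathbb E_\zeta\big[(\omega\cdot\zeta_i)(\omega\cdot\nabla_i\Psi_\varepsilon-c)\big]\le\frac L{2b}.$$

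So (9) applies, and its integrand equals $\langle\xi\cdot\nabla^2\Psi_\varepsilon(t,x_t)\,\xi\rangle$. As $\varepsilon\to0$, the Hessians $\nabla^2\Psi_\varepsilon$ converge to $\nabla^2\Psi$ almost everywhere, by Lebesgue's differentiation theorem for measures. Since $x_t$ has a density, Fatou's lemma yields

$$\int_0^T\big\langle\xi\cdot\nabla^2\Psi(t,x_t)\,\xi\big\rangle\,dt\ \le\ a+DT\Theta . \tag{12}$$

### 4.2 Where Liouville's theorem enters

Let $C_t(x)$ be the covariance matrix of $p_t$ conditional on $x_t=x$. The pair $(q_t,p_t)$ has entropy $S$, and adding independent noise cannot lower it. So the conditional entropy of $p_t$ given $x_t$ is at least $S-S_b(t)$. A Gaussian has maximal entropy for given covariance, and therefore

$$\langle\ln\det C_t\rangle\ \ge\ 2[S-S_b(t)]-D\ln(2\pi e). \tag{13}$$

The conditional mean of $\xi\xi^{\mathsf T}$ is a positive semidefinite matrix $A$ of size $D+1$. Its upper left entry is $1$, and its Schur complement is $C_t$. Hence $\det A=\det C_t$. The inequality between arithmetic and geometric means gives

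$$\operatorname{tr}(A\,\nabla^2\Psi)\ \ge\ (D+1)\big(\det C_t\,\det\nabla^2\Psi\big)^{1/(D+1)} .$$

Average this over $x_t$, and use Jensen's inequality together with (11) and (13):

$$\big\langle\xi\cdot\nabla^2\Psi\,\xi\big\rangle\ \ge\ (D+1)\exp\Big\{\frac{\ln\vartheta+N\ln V+2S-3S_b-D\ln(2\pi e)}{D+1}\Big\}.$$

By (10), the right side is exactly $(D+1)\vartheta(t)$. Inserting this in (12) gives $(D+1)a\le a+DT\Theta$, that is, $a\le T\Theta$. This proves Theorem 1. ∎

### 4.3 The factor two thirds is optimal

Take $u=0$ and $b=0$, and let $\Lambda$ be the unit ball in $d\ge2$ dimensions. For small $\eta>0$, let the particles be independent and uniformly distributed on

$$\{(q_i,p_i):\ |q_i|\le1,\quad 1\le|p_i|\le2,\quad |q_i\wedge p_i|\ge(1-\eta)|p_i|\}.$$

This ensemble is stationary, because each particle conserves its speed and angular momentum. All positions satisfy $|q_i|\ge1-\eta$, so

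$$I\ge N[\ln(1/\eta)-O(1)].$$

The set contains every point of the stated speed range with $1-\eta/2\le|q_i|\le1$ and $|\cos\angle(q_i,p_i)|\le\sqrt{\eta/2}$. Its volume is therefore at least a constant times $\eta^{3/2}$. For all $T\ge1$ this gives

$$J\le N[\tfrac32\ln(1/\eta)+O(1)].$$

Letting $\eta\to0$ shows that *the factor $2/3$ in (6) cannot be lowered, even if an error $O(N)$ is allowed.*

Convexity cannot simply be dropped either. Consider a mushroom-shaped container [16] whose hemispherical cap is joined to a large chamber by a thin stem. Most free particles that start in the cap never leave it.

## 5. Free expansion, Second Law

Now suppose that, for some $k\ge2$ and a suitable choice of $U_0$,

$$R\le kU . \tag{14}$$

In particular $U\ge0$. For $u=r^{-s}$ this holds with $b=0$, $U_0=0$ and $k=\max(2,s)$. The Appendix verifies it for finite-range repulsions and for the Lennard-Jones potential.

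### 5.1 The ensemble

In Gross's experiment the gas initially fills a region $\Lambda_1\subset\Lambda$ of volume $V_1$, which I take to be a finite union of cubes. Write $V_2=V$ and $\lambda=V_2/V_1$. The ensemble is uniform on the microcanonical shell

$$\mathcal M(0)=\{q\in\Lambda_1^N,\ E-\epsilon_0\le H\le E\},$$

so $S=\ln W(E,N,V_1)$. Put

$$\Theta_0=\frac{2E}D,\qquad v=\sqrt{\frac{2E}N},\qquad \tau=\frac{2L}{vT}.$$

Here $L/v$ is the time a thermal particle needs to cross the container. Define $\sigma$ and $\Delta(t)$ by

$$S=N\ln V_1+\tfrac D2\ln(2\pi e\Theta_0)-N\sigma,\qquad S_b(t)=N\ln V_1+N\Delta(t). \tag{15}$$

Thus $\sigma\ge0$ is the initial entropy deficit per particle relative to an ideal gas. It is an equilibrium quantity. The Appendix bounds it uniformly in $N$ and shows that it is small for a dilute gas.

For $b=0$ we have $\Delta(0)\le0$, so *any lower bound on $\Delta$ is a lower bound on the rise of entropy per particle.* For $b>0$ the same holds up to an error that vanishes as $b$ becomes small compared with $\Lambda_1$ (see the Appendix).

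**Theorem 2.** *Assume (14). On every time interval of length $T$,*

$$\overline\Delta\ \ge\ \Delta_*:=\frac13\Big[\ln\lambda-2\sigma-d\ln\Big(\frac k2+\tau\Big)\Big]. \tag{16}$$

*For each $x>0$, the fraction of the interval during which $\Delta(t)\le\Delta_*-x$ is at most $e^{-3x/d}$. Moreover,*

$$\overline\Delta\ \ge\ \frac{\ln\lambda-k\sigma-d\tau}{k+1}. \tag{17}$$

*These bounds hold for any ensemble with $H\le E$, if $\sigma$ is defined by (15).*

To prove this, apply Theorem 1 to the ensemble at the start of the interval. In the present notation it reads

$$\overline{\exp\{(\ln\lambda-2\sigma-3\Delta)/d\}}\ \le\ \Theta/\Theta_0 . \tag{18}$$

Let $E_{\rm kin}=\frac12\langle|p|^2\rangle\le E$. By (14),

$$\langle|p|^2+R\rangle\ \le\ 2E+(k-2)(E-E_{\rm kin})\ \le\ kE. \tag{19}$$

The second term of (4) is at most $\tau\Theta_0$. Hence $\Theta/\Theta_0\le k/2+\tau$, and (18) becomes

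$$\overline{e^{3(\Delta_*-\Delta)/d}}\le1 .$$

Jensen's inequality gives (16). Markov's inequality gives the statement about fractions of time.

For (17), bound the entropy of the momenta by that of a Gaussian:

$$S\le S_b+\tfrac D2\ln(4\pi eE_{\rm kin}/D).$$

By (15), this implies

$$\Delta+\sigma\ \ge\ \frac d2\ln\frac E{E_{\rm kin}}\ \ge\ \frac d2\Big(1-\frac{E_{\rm kin}}E\Big).$$

The first inequality in (19) now gives

$$\Theta/\Theta_0\le1+\frac{k-2}d(\overline\Delta+\sigma)+\tau .$$

Insert this in (18), and use Jensen's inequality and $\ln(1+y)\le y$. The result is

$$\ln\lambda-2\sigma-3\overline\Delta\le(k-2)(\overline\Delta+\sigma)+d\tau,$$

which is (17). ∎

For comparison, the full thermodynamic gain $\ln W(E,N,V_2)-\ln W(E,N,V_1)$ is at most $N(\ln\lambda+\sigma)$. So (16) secures one third of it, up to a multiple of $N$ that does not grow with $\lambda$.

Bound (17) covers small expansions. *Whenever $\ln\lambda>k\sigma$, the rise is extensive, and it is established within a number of crossing times that does not depend on $N$.*

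### 5.2 The box-counting volume

In this subsection and the next, the forces are repulsive and $b=0$. Cover the evolved shell $\mathcal M(t)$ with grid boxes of side $\delta_q$ in the positions and $\delta_p$ in the momenta. Assume that $\Lambda_1$ is a union of grid cubes. Let $M(t)$ be the total volume of the boxes that meet $\mathcal M(t)$, following the box counting of [3].

The projection of $\mathcal M(t)$ onto configuration space supports $n_t$, so its volume is at least $e^{S_0(t)}$. At least one box lies above each point of the projection. Hence

$$\ln M(t)\ge S_0(t)+D\ln\delta_p .$$

Initially all the boxes lie in the product of $\Lambda_1^N$ with a ball of radius $\sqrt D(\sqrt{\Theta_0}+\delta_p)$. A ball of radius $\varrho$ in $\mathbb R^D$ has volume at most $(2\pi e\varrho^2/D)^{D/2}$. Therefore

$$\overline{\ln M(t)}-\ln M(0)\ \ge\ N\Big\{\Delta_*-d\ln\Big[\sqrt{2\pi e}\,\Big(1+\frac{\sqrt{\Theta_0}}{\delta_p}\Big)\Big]\Big\}. \tag{20}$$

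*At any fixed velocity resolution, and at arbitrarily fine position resolution, the box-counting entropy rises by $\frac13N\ln\lambda-O(N)$.* No limit in $t$ or $\delta$ is taken.

### 5.3 Single trajectories

Divide $\Lambda$ into $m$ cells of volumes $\omega_c$, in such a way that $\Lambda_1$ is a union of cells. A configuration with occupation numbers $N_c$ has the Boltzmann entropy

$$S_B=\ln\Big(N!\prod_c\frac{\omega_c^{N_c}}{N_c!}\Big).$$

This is the logarithm of the volume of all configurations with those occupation numbers. Every initial state has $S_B\le N\ln V_1$.

**Theorem 3.** *Assume (14) with $b=0$, and draw the initial state uniformly from $\mathcal M(0)$. For every time interval of length $T$ and every $x>0$,*

$$\operatorname{Prob}\Big\{\overline{S_B}\le N(\ln V_1+\Delta_*-x)-m\ln(N+1)\Big\}\ \le\ e^{-3Nx/2}. \tag{21}$$

To prove this, let $P>0$ be the probability in question, and condition the ensemble on the event. The event is symmetric in the particles, so the result is again an ensemble. Its entropy is $S+\ln P$. Inequality (16), applied to the conditioned ensemble, gives

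$$\overline{S_0}\ge N(\ln V_1+\Delta_*)+\tfrac23\ln P .$$

There are at most $(N+1)^m$ lists of occupation numbers. The chain rule for entropy therefore gives $S_0(t)\le\langle S_B\rangle_t+m\ln(N+1)$. By the definition of the event,

$$\overline{S_0}\le N(\ln V_1+\Delta_*-x).$$

Comparing the two bounds gives (21). ∎

The cells may be much smaller than the container. The correction is $o(N)$ as long as $m=o(N/\ln N)$.

## 6. Extension to fermions

Let $\hat H=-\frac{\hbar^2}2\nabla_q^2+U$ act on antisymmetric wave functions on $\Lambda^N$, with Dirichlet boundary conditions. Assume that $u(|x|)$ is $C^2$ on $\mathbb R^d$ and that $b>0$. Let $\hat\rho$ be a density matrix of finite rank and finite kinetic energy. Put

$$Z=N!\,(2\pi\hbar)^D,\qquad S=-\operatorname{tr}\hat\rho\ln\hat\rho+\ln Z .$$

Define $S_b$ and $\Theta$ as before, using quantum expectation values.

**Theorem 4.** *Inequality (5) holds with $\Theta$ replaced by $\Theta+\hbar^2L/(8b^3)$.*

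Two steps of the proof have to be replaced.

**The virial step.** Let $w$ be the Wigner function, and put $\chi=\Phi-|q|^2/2$ and $G=\langle\partial_t\Phi\rangle+\operatorname{Re}\langle\nabla_q\chi\cdot\hat p\rangle$. For a pure state $\psi$, the local momentum balance gives

$$\dot G=\int\big(\xi\cdot\nabla^2\Phi\,\xi-|p|^2\big)\,w+\langle F\cdot\nabla_q\chi\rangle-\frac{\hbar^2}2\int_{\partial(\Lambda^N)}|\partial_\nu\psi|^2\,\partial_\nu\chi .$$

This is valid for finite sums of eigenfunctions, which lie in $H^2$ because $\Lambda^N$ is convex. As in Section 3.2, $\partial_\nu\chi\le0$. Hence (9) holds with the average taken against $w$. That inequality extends to $H^1_0$ by continuity, and to $\hat\rho$ by linearity.

Smooth $w$ by Gaussians of width $b$ in the positions and $\hbar/2b$ in the momenta. This gives the Husimi density

$$Q(z)=(2\pi\hbar)^{-D}\langle z|\hat\rho|z\rangle\ge0,$$

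where $|z\rangle$ is a product of coherent states. It is symmetric, and its position marginal is $n_t$. By (7),

$$\int\xi\cdot\nabla^2\Psi_\varepsilon\,\xi\;Q-\int\xi\cdot\nabla^2\Phi\,\xi\;w=\frac{\hbar^2}{4b^2}\langle\operatorname{tr}\nabla_q^2\Phi\rangle\le\frac{D\hbar^2L}{8b^3}.$$

So (12) holds for $Q$, with the stated change of $\Theta$.

**The entropy step.** This is Wehrl's argument [17], combined with the Pauli principle. Let $\psi_l$ be the eigenvectors of $\hat\rho$ at time $t$, with eigenvalues $\mu_l$. Put $\gamma_l(z)=N!\,|\langle z|\psi_l\rangle|^2$. Then $ZQ=\sum_l\mu_l\gamma_l$ and $\int\gamma_l\,dz=Z$.

The sum $\sum_l\gamma_l(z)$ is at most the Gram determinant of the $N$ one-particle coherent states, which is at most $1$. Concavity of $-y\ln y$ therefore gives

$$-ZQ\ln(ZQ)\ge-\sum_l\gamma_l\,\mu_l\ln\mu_l .$$

Integration yields $-\int Q\ln Q\ge S$. Thus (13) holds for $Q$, and the rest of Section 4.2 applies unchanged. ∎

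Under (14), inequality (16) follows for every such state of mean energy at most $E$, with $\hbar^2L/(8b^3\Theta_0)$ added to $\tau$. For a large container and fixed $b/L$, this addition is negligible. For a *pure* state, $N\sigma$ is the Sackur–Tetrode entropy of the initial volume, which is $O(N)$. So even a pure state of interacting fermions confined to $\Lambda_1$ gains $\frac13N\ln\lambda-O(N)$ in position entropy.

## 7. Conclusion

A definite part of the Second Law follows from Newton's equations, Liouville's theorem, the identity of the particles and the convexity of the container. It needs no mixing, no thermodynamic limit and no infinite time. It remains valid when the phase space contains stable islands.

The objections of Loschmidt and Zermelo do not conflict with it. Inequality (5) applies equally to an ensemble whose momenta have been reversed, and such an ensemble does return to the small volume. The inequality limits how long the return can last. By Theorem 2, on any time interval the fraction of time with $\Delta(t)\le0$ is at most

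$$e^{2\sigma/d}\,(k/2+\tau)\,\lambda^{-1/d}.$$

The conclusion is weaker than the one Gross draws from mixing, in three respects.

- It controls time averages and fractions of time, not every late instant.
- It concerns the positions, and so does not distinguish macroscopic flow from heat. For boxes in phase space it requires a finite velocity resolution.
- It does not reach the equilibrium entropy, and at a given density it requires a sufficient expansion ratio.

Section 4.3 shows that the fraction one third cannot be improved for general ensembles. Whether it can be improved for the microcanonical initial ensemble, without a dynamical hypothesis, is left open.

## Appendix

**Potentials that satisfy (14).** Let $u\ge0$ be non-increasing and of finite range, with $u(0+)>0$ and $r|u'|\le C(1+u)$. Divide space into cubes so small that $u$ is bounded below by a positive constant for any two particles in the same cube. The number of interacting pairs is at most a constant times the sum of the squared occupation numbers. It is therefore at most a constant times $N+\sum_{i<j}u(r_{ij})$. So (14) holds with $b=0$ and $U_0$ proportional to $N$.

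For the Lennard-Jones potential $u=4\epsilon(r^{-12}-r^{-6})$ in $d=3$,

$$13(U-U_0)-R\ \ge\ \epsilon\sum_{i<j}\big[4r_{ij}^{-12}-(52+24L/b)\,r_{ij}^{-6}\big].$$

Stability of this potential [18], together with scaling, gives $\sum_{i<j}(\alpha r_{ij}^{-12}-\beta r_{ij}^{-6})\ge-cN\beta^2/\alpha$ for all $\alpha,\beta>0$. So (14) holds with $k=13$ and $U_0=c'\epsilon N(1+L/b)^2$. At a fixed relative resolution $b/L$, this is proportional to $N$.

**The size of $\sigma$.** Take $\epsilon_0\ge\Theta_0$. Suppose that $U\le U_*<E$ whenever all distances between particles are at least $r_0$. Let $\phi$ be $N/V_1$ times the volume of a ball of radius $r_0$, and assume $\phi<1$. Inserting the particles one at a time shows that these configurations have volume at least $V_1^N(1-\phi)^N$.

Above each of them, the allowed momenta fill at least the fraction $1-1/e$ of a ball of radius $\sqrt{2(E-U)}$. Stirling's formula gives

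$$\sigma\le-\ln(1-\phi)-\frac d2\ln\Big(1-\frac{U_*}E\Big)+\frac{2+\frac12\ln D}N .$$

If $u(r)\le Cr^{-s}$ with $s>d$, a packing estimate allows $U_*=U_0+C'Nr_0^{-s}$. The bound is then uniform in $N$ at fixed density and energy per particle. It is as small as desired when $N$ is large, the density is low and $U_0/E$ is small.

**The initial entropy for $b>0$.** Let $L_1$ be the diameter of $\Lambda_1$. Use subadditivity of entropy, and compare the law of each blurred position with the density proportional to $\exp[-\operatorname{dist}(y,\Lambda_1)^2/(2bL_1)]$. Gibbs' inequality gives

$$\Delta(0)\le\ln\Big[\frac1{V_1}\int_{\mathbb R^d} e^{-\operatorname{dist}(y,\Lambda_1)^2/(2bL_1)}\,dy\Big]+\frac{db}{2L_1}.$$

For a fixed shape of $\Lambda_1$, the right side is independent of $N$ and tends to zero with $b/L_1$.
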